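\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\Z}{{\mathcal Z}}
\newcommand{\uno}{{\mathbf 1}}
\newcommand{\bx}{{\mathbf x}}
\newcommand\id{\operatorname{id}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\Tr{\operatorname{Tr}}

\begin{document}
\title{Finite quantum permutation algebras are Kac algebras}
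\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We prove that every Hopf ideal of finite codimension in Wang's quantum permutation algebra is stable under the involution. Thus every finite quantum permutation algebra over $\C$ is a Kac algebra, and so are all its Galois conjugates. The proof starts from Godfard's Hodge structures on conformal blocks. It also shows that every pseudo-unitary modular category is Hermitian, and that an arbitrary semisimple Hopf algebra is a Kac algebra exactly when the braid group representations of its Drinfeld double are bounded.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $n\geq 1$. Wang's quantum permutation group $\mathbb S_n^+$ \cite{wang} is described by the complex Hopf algebra $\A_s(n)$ generated by the entries of a \emph{magic} matrix $(u_{ij})_{1\le i,j\le n}$. This means that each row and each column consists of orthogonal idempotents adding up to $1$. The structure maps and the involution are given by
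\begin{equation}\label{structure}
\Delta(u_{ij})=\sum_k u_{ik}\otimes u_{kj},\quad \epsilon(u_{ij})=\delta_{ij},\quad \mathcal S(u_{ij})=u_{ji},\quad u_{ij}^*=u_{ij}.
\end{equation}

Two notions of finite quantum subgroup of $\mathbb S_n^+$ are in use. In the algebraic theory of Bichon \cite{bichon} and of Banica, Bichon and Natale \cite{BBN}, a \emph{finite quantum permutation algebra} is any finite dimensional quotient Hopf algebra of $\A_s(n)$. Such a quotient is involutory, hence semisimple and cosemisimple \cite{LR}. In Wang's theory the kernel must also be stable under the involution. The quotient is then a \emph{Kac algebra}, that is, a finite dimensional Hopf $C^*$-algebra.

The gap between the two notions is an instance of a basic problem about finite quantum groups; see \cite{andrus}.

\begin{question}\label{q1} Does every semisimple Hopf algebra over $\C$ admit the structure of a Kac algebra? \end{question}

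The answer is known to be positive in the following cases:

(1) Abelian extensions \cite{kac}.

(2) Weakly group-theoretical Hopf algebras \cite{GHR}.

(3) Hopf algebras whose category of comodules is unitary \cite{CGGH, GYZ}.

Each of these assumes either that the Hopf algebra is built from finite groups, or that a positive structure is already present. It is shown in \cite{BBN} that finite quantum permutation algebras form a proper subclass of the semisimple Hopf algebras, which is not closed under duality or twisting. No description of this class in terms of finite groups is known.

\medbreak Our main result answers Question \ref{q1} for the whole class.

\begin{theorem}\label{main} Every Hopf ideal of finite codimension in $\A_s(n)$ is stable under the involution. Hence every finite quantum permutation algebra is a Kac algebra, in which the entries of the given magic matrix are self-adjoint. \end{theorem}

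So the algebraic and the analytic notions coincide. This also has consequences inside the analytic theory, because the algebraic notion is invariant under $\Aut(\C)$. We get that $\Aut(\C)$ permutes the finite quantum subgroups of $\mathbb S_n^+$, that each of them is defined over a totally real or CM field, and that the associated braid group representations are unitary at every archimedean place. See Section \ref{consequences}.

For an arbitrary semisimple Hopf algebra we prove that Question \ref{q1} is equivalent to the boundedness of its braid group representations (Theorem \ref{criterion}). We do not settle the question in that generality; Remark \ref{missing} says what is missing.

\medbreak The deep input is Godfard's theorem that conformal blocks carry variations of Hodge structure \cite{Go1, Go2}, recalled in Section \ref{hodge}. We take from it an invariant, possibly indefinite, Hermitian form on each braid group representation separately. In Section \ref{forms} we show that these forms can be chosen compatibly with tensor products (Theorem \ref{hermitian}). For this we realize compatible choices as characters of a commutative ring, using a version of the universal construction of \cite{BHMV}, and we find a positive character by the Nullstellensatz.

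In Section \ref{adjoints} we make all commutative separable algebras compatible with the resulting adjoint operation. The Perron--Frobenius method used there is inspired by the unitary case \cite{CGGH, GYZ}. In Section \ref{proof} we transfer the forms to the comodules of a Hopf algebra. On a commutative comodule algebra $\C^n$ the form turns out to be the standard scalar product, and Theorem \ref{main} follows.

\subsection*{Conventions} The base field is $\C$. Sesquilinear forms are antilinear in the first variable, and $B_n$ is the braid group. We follow \cite{EGNO} for tensor categories and usually omit associativity constraints.

\section{\'Etale algebras}\label{etale}

A modular category $\Z$ will be called \emph{positive} if all its nonzero objects have positive dimension. These are the pseudo-unitary modular categories, with their canonical ribbon structure. We fix a set $I\ni\uno$ of representatives of the simple objects. The trace of $f\in\End(X)$ is
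$$\Tr f=\sum_{x\in I}\dim(x)\operatorname{tr}\big(f|_{\Hom(x,X)}\big).$$

Let $\Z$ be positive. In this paper an \emph{\'etale algebra} is a commutative separable algebra $(L,m,\iota)$ in $\Z$ with trivial twist and with $\Hom(\uno,L)=\C\iota$. We use the following facts from \cite{KO} and \cite[Section 3]{DMNO}.

\begin{enumerate}
\item[(a)] Let $L$ be a commutative algebra with trivial twist and $\Hom(\uno,L)=\C\iota$. Normalize $\tau:L\to\uno$ by $\tau\iota=\dim L$. Then $L$ is \'etale if and only if the pairing $\tau m$ is nondegenerate. In that case $L$ has a unique Frobenius comultiplication $d$ with $md=\id$. It is cocommutative and its counit is $\tau$.
\item[(b)] If $L$ is \'etale, then $(\dim L)^2\le\dim\Z$.
\item[(c)] If $L$ is \'etale, then the category $\Z_L$ of $L$-modules is a spherical fusion category with positive dimensions, and $U(Y)=L\otimes Y$ defines a pivotal tensor functor $\Z\to\Z_L$.
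\end{enumerate}

The next lemma is the standard rigidity of separable algebras; compare \cite{AGP}. Here $\Aut(L)$ is the automorphism group of the underlying object.

\begin{lemma}\label{rigid} If $L$ is \'etale, the $\Aut(L)$-orbit of $m$ is open in the variety of associative morphisms $L\otimes L\to L$. The same holds for $d$ among coassociative morphisms. There are finitely many \'etale algebras up to isomorphism. \end{lemma}

\begin{proof} A tangent vector to the variety at $m$ is a Hochschild $2$-cocycle. By separability it is a coboundary, that is, a tangent vector to the orbit. Hence the orbit is open. The argument for $d$ is dual. By (b) only finitely many objects underlie \'etale algebras, and a variety contains only finitely many open orbits. \end{proof}

Let $L$, $M$ be \'etale. The \emph{convolution} $f*g=m(f\otimes g)d$ makes $\Hom(L,M)$ a commutative algebra, with unit $\iota\tau$. The \emph{transpose} $f^t:M\to L$ is defined by $\tau m(f\otimes\id)=\tau m(\id\otimes f^t)$. Transposition is an isomorphism of convolution algebras, and
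\begin{equation}\label{trace}\Tr(fg^t)=\tau(f*g)\iota.\end{equation}
The map $f\mapsto\tilde f=(\id\otimes f)d$ is an algebra isomorphism from $\Hom(L,M)$ onto $\Hom_{\Z_L}(\uno,UM)$. We write $\ell_f$ for left multiplication by $\tilde f$ on the algebra $UM$.

\begin{lemma}\label{conv} The convolution algebra $\Hom(L,M)$ is semisimple. If $e$ is a minimal idempotent, with character $\chi_e$, there is a number $c_e\geq1$ such that
$$\Tr(fe^t)=c_e\dim(L)\,\chi_e(f),\qquad f\in\Hom(L,M).$$ \end{lemma}

\begin{proof} The algebra $UM$ is separable, so its category of modules is semisimple. Therefore $\Hom_{\Z_L}(\uno,UM)\simeq\End_{UM}(UM)$ is semisimple.

Let $c_e$ be the dimension in $\Z_L$ of the image of $\ell_e$. It is at least $1$, by (c). Since $md=\id$, the trace of $\ell_e$ is $U(\tau)\tilde e$. This says that $\tau e=c_e\tau$. Now apply \eqref{trace}, using $f*e=\chi_e(f)e$. \end{proof}

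We shall use the following form of the Perron--Frobenius theorem twice.

\begin{lemma}\label{PF} Let $S$ be a finite set and let $K\subseteq\C^S$ be closed under sums and products. Suppose that $K$ contains the nonnegative constants and does not contain $-1$. Then there is $s\in S$ such that $f(s)\geq0$ for all $f\in K$. \end{lemma}

\begin{proof} The set $A=K-K$ is a finite dimensional real algebra. In it $K$ is a convex cone with nonempty interior, and $K\neq A$. So the dual cone is nonzero, closed, and contains no line.

The multiplications by elements of $K$ commute and preserve the dual cone. Each of them has an eigenvector in this cone. Intersecting the cone repeatedly with eigenspaces, we obtain a common eigenvector. Its eigenvalues define a character $A\to\mathbb R$ which is nonnegative on $K$. As $\C^S$ is finite over $A$, this character is the evaluation at a point of $S$. \end{proof}

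\section{Hodge gradings}\label{hodge}

Let $\Z$ be a modular category. For $\bx=(x_1,\dots,x_n)\in I^n$ and $x,y,z\in I$, put
$$V(\bx;y)=\Hom(y,x_1\otimes\dots\otimes x_n),\qquad V(\bx)=V(\bx;\uno),\qquad V_{xy}^z=V(x,y;z).$$

Suppose each $V_{xy}^z$ is $\mathbb Z$-graded. Letting $t\in\C^\times$ act by $t^p$ in degree $p$, we get an automorphism $J(t)$ of $X\otimes Y$, natural in $X$ and $Y$. A bracketing $T$ of $n$ factors decomposes $V(\bx;y)$ into tensor products of spaces $V_{ab}^c$. This gives a grading, depending on $T$, and a natural automorphism $J_T(t)$ of $X_1\otimes\dots\otimes X_n$.

We write $\overline\Z$ for the complex conjugate category. It is graded by giving degree $-p$ to the conjugate of a vector of degree $p$.

\begin{definition}\label{def-hodge} Such a family of gradings is a \emph{Hodge grading} if $V_{\uno x}^x$ and $V_{x\uno}^x$ lie in degree $0$, and the following hold for all $n$.
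\begin{enumerate}
\item[(H1)] There are Hermitian forms $\beta$ on the spaces $V(\bx)$, $\bx\in I^n$, preserved by all the maps between them induced by braids, such that $\beta(v,J_T(-1)v)>0$ for all $T$ and all $v\neq0$.
\item[(H2)] Let $A$, $Y$ be objects of $\Z$, or of $\overline\Z\boxtimes\Z$, where $A$ has trivial twist. If $f:Y\to A^{\otimes n}$ is $B_n$-invariant, then $J_T(t)f$ is $B_n$-invariant and independent of $T$. The same holds for $fJ_T(t)$, if $f:A^{\otimes n}\to Y$ is $B_n$-invariant.
\end{enumerate} \end{definition}

\begin{example}\label{zero} If the groups $B_n$ act with bounded image on the tensor powers of every object, the zero grading is a Hodge grading. Condition (H1) follows by averaging, and (H2) is trivial. \end{example}

The framed pure braid group acts on $V(\bx;y)$. The resulting local system extends to a twisted Deligne--Mumford compactification of the moduli space of genus zero curves with $n+1$ marked points. These local systems are related by gluing isomorphisms along the boundary, and by vacuum and permutation isomorphisms. They form the genus zero modular functor of $\Z$; see \cite{BK, Go1}.

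\begin{theorem}[Godfard \cite{Go1, Go2}]\label{godfard} For every modular category over $\C$, these local systems underlie polarizable complex variations of Hodge structure, in such a way that the gluing, vacuum and permutation isomorphisms preserve the Hodge decompositions. \end{theorem}

We use the normalization $V(\bx;y)=V(\bx,y^*)\otimes V(y,y^*)^\vee$. With it $V(y;y)$ has degree $0$, and gluing involves no shift of degrees.

\begin{corollary}\label{exists} Every modular category has a Hodge grading. \end{corollary}

\begin{proof} Grade $V_{xy}^z$ by its Hodge decomposition. The vacuum isomorphisms give the condition on $V_{\uno x}^x$ and $V_{x\uno}^x$. A bracketing $T$ corresponds to a maximally degenerate curve, and by gluing the Hodge decomposition at that point is the grading attached to $T$. Parallel transport between these points along the real locus is given by the associativity constraint.

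A polarization is a flat Hermitian form, definite of sign $(-1)^p$ on the component of degree $p$ at every point, with the components mutually orthogonal. Averaging polarizations over permutations gives (H1).

In (H2), a $B_n$-invariant morphism is a permutation invariant flat section of a variation built from the $V(\bx;y)$ by sums, duals, conjugates and tensor products. By the theorem of the fixed part \cite{schmid, deligne}, its Hodge components are flat. They can therefore be computed at any of the points $T$. \end{proof}

\section{Hermitian forms on modular categories}\label{forms}

In this section and the next, $\Z$ is a positive modular category with a Hodge grading. We abbreviate $J=J(-1)$ and $J_T=J_T(-1)$.

A \emph{form} on an object $X$ is a family of nondegenerate sesquilinear forms on the spaces $\Hom(x,X)$, $x\in I$. Once forms $b$ on the spaces $V_{xy}^z$ are given, forms on $X$ and $Y$ induce one on $X\otimes Y$, through
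\begin{equation}\label{tensorform}\Hom(z,X\otimes Y)=\bigoplus_{x,y}\Hom(x,X)\otimes\Hom(y,Y)\otimes V_{xy}^z.\end{equation}

\begin{theorem}\label{hermitian} There are Hermitian forms $b$ on the spaces $V_{xy}^z$ such that:

\emph{(i)} The homogeneous components are orthogonal, and $b(v,Jv)>0$ for $v\neq0$.

\emph{(ii)} The unit, associativity and braiding isomorphisms are isometries. \end{theorem}

We shall obtain $b$ from an algebra structure on the object
$$W=\bigoplus_{x\in I}\overline x\boxtimes x$$
of the positive modular category $\overline\Z\boxtimes\Z$. This object has trivial twist, and $\dim W=\dim\Z$.

Let $R_n$ be the space of $B_n$-coinvariants of
$$\Hom(\uno,W^{\otimes n})=\bigoplus_{\bx\in I^n}\overline{V(\bx)}\otimes V(\bx).$$
The tensor product makes $R=\bigoplus_{n\geq0}R_n$ a commutative algebra of countable dimension. It is graded by the number of occurrences of each label. Equivalently, the torus $\Aut(W)=(\C^\times)^I$ acts on it.

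Call the class of $\overline v\otimes J_Tv$, for $0\neq v\in V(\bx)$ and any $T$, a \emph{positive term}. A product of positive terms is a positive term, because $J$ is the identity on $\uno\otimes\uno$. By (H1), the forms $\beta$ define a linear functional on $R$ which is strictly positive on each positive term.

For each $x\in I$ choose $k_x\geq1$ with $\Hom(\uno,x^{\otimes k_x})\neq0$. Choose a nonzero vector in this space, homogeneous for some bracketing, and let $\omega_x$ be the associated positive term. For $x=\uno$ take $k_x=1$ and the vector $\id$. Let $S$ be the set of characters $\phi:R\to\C$ with $\phi(\omega_x)=1$ for all $x$. A character gives $B_n$-invariant morphisms $\phi_n:W^{\otimes n}\to\uno$.

\begin{lemma}\label{characters} For each $\phi\in S$ there is an \'etale algebra structure on $W$, with unit the inclusion of $\uno$, such that $\phi_n$ is the $n$-fold multiplication followed by $\phi_1$. The set $S$ is finite. \end{lemma}

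\begin{proof} Consider the tensor algebra $\mathcal T=\bigoplus_nW^{\otimes n}$, an ind-object, with the morphism $\phi:\mathcal T\to\uno$. Let $\mathcal N$ be the largest subobject with $\phi(\mathcal N\cdot\mathcal T)=0$. By braid invariance it is a two-sided ideal, containing the image of $\gamma-\id$ for every braid $\gamma$. By multiplicativity it contains $v-\phi(v)1$ for every $v:\uno\to\mathcal T$.

Hence $B=\mathcal T/\mathcal N$ is a commutative ind-algebra with $\Hom(\uno,B)=\C$, and the pairing $\phi m$ on it is nondegenerate. Its twist is trivial, since the twist of $W^{\otimes n}$ is given by a braid.

We claim that $B$ has finite length. Let $Y$ be simple and let $f_1,\dots,f_r:Y\to B$ be linearly independent. By nondegeneracy there are $g_j:Y^*\to B$ with $m(f_i\otimes g_j)\operatorname{coev}=\delta_{ij}\iota$. For $\mathbf i,\mathbf j\in\{1,\dots,r\}^k$, form the products
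$$f_{\mathbf i}=f_{i_1}\cdots f_{i_k}:Y^{\otimes k}\to B,\qquad g_{\mathbf j}=g_{j_k}\cdots g_{j_1}:(Y^{\otimes k})^*\to B.$$
They satisfy $m(f_{\mathbf i}\otimes g_{\mathbf j})\operatorname{coev}=\delta_{\mathbf{ij}}\iota$. Consider the linear map
$$\End(Y^{\otimes k})\to\End((\C^r)^{\otimes k}),\qquad a\mapsto\big(\phi m(f_{\mathbf i}a\otimes g_{\mathbf j})\operatorname{coev}\big)_{\mathbf{i},\mathbf j}.$$
Since $B$ is commutative, it sends a braid to the corresponding permutation of the tensor factors. These permutations span a semisimple algebra whose commutant has dimension at most $(k+1)^{r^2}$. So
$$r^{2k}/(k+1)^{r^2}\le\dim\End(Y^{\otimes k})\le(\dim Y)^{2k}.$$
Letting $k\to\infty$ we get $r\le\dim Y$, which proves the claim.

By (a), $B$ is \'etale. By (b), $\dim B\le\dim\Z=\dim W$. On the other hand, $\phi(\omega_x)\neq0$ shows that $\overline x\boxtimes x\to B$ is nonzero for each $x$. Thus $W\to B$ is injective, hence an isomorphism. This gives the first assertion.

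The algebra structure determines $\phi$. Two elements of $S$ giving isomorphic algebras differ by some $\lambda\in(\C^\times)^I$, which must satisfy $\lambda_x^{k_x}=1$ for all $x$. So $S$ is finite, by Lemma \ref{rigid}. \end{proof}

\begin{lemma}\label{positive} Some $\phi\in S$ is nonnegative on all positive terms. \end{lemma}

\begin{proof} By Lemma \ref{PF}, it suffices to show that $1+\kappa$ cannot vanish on $S$ when $\kappa$ is a sum, possibly empty, of positive terms. Suppose it does.

The finite group of all $\lambda$ with $\lambda_x^{k_x}=1$ preserves $S$. Averaging over it, we may assume that each term of $\kappa$ has the same multidegree as some monomial in the $\omega_x$. Multiply each term of $1+\kappa$ by a suitable such monomial, so that all terms acquire the same multidegree. We obtain a homogeneous element $\rho$, which is a nonempty sum of positive terms and vanishes on $S$.

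Put $\omega=\prod_x\omega_x$. A character of $R$ either kills $\omega$ or is a translate of an element of $S$ under the torus. So all characters kill $\rho\omega$. By the Nullstellensatz for algebras of countable dimension over $\C$, the element $\rho\omega$ is nilpotent. But each of its powers is a nonempty sum of positive terms, on which $\beta$ is strictly positive. This is a contradiction. \end{proof}

\begin{proof}[Proof of Theorem \ref{hermitian}] Take $\phi$ as in Lemma \ref{positive}, and let $\mu$ be the corresponding multiplication of $W$. For $v,w\in V_{xy}^z$, define $b(v,w)$ as the scalar by which $\mu\circ(\overline v\boxtimes w)$ acts on $\overline z\boxtimes z$. The unit, associativity and commutativity axioms for $\mu$ say exactly that (ii) holds.

The forms on the lines $V_{x^*x}^{\uno}$ are nonzero, because $W$ is \'etale. To see that all the $b$ are nondegenerate, consider
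$$v_0=\operatorname{coev}\otimes\id\in\Hom(y,x^*\otimes x\otimes y).$$
Computing with the bracketing $(x^*x)y$, we see that pairing with $v_0$ is a nonzero multiple of the functional $w\mapsto(\operatorname{ev}\otimes\id)w$. With the other bracketing, the space is $\bigoplus_zV_{x^*z}^y\otimes V_{xy}^z$. By Frobenius reciprocity, this functional is a perfect pairing on each summand. It is also the image of a multiple of $v_0$ under $\bigoplus_z b\otimes b$. So $b$ has full rank on $V_{xy}^z$.

By (H2), the morphisms $\phi_nJ_T(t)$ are braid invariant and independent of $T$. They define a character $\phi^t$ of $R$. Since the $\omega_x$ have degree $0$, we have $\phi^t\in S$. As $S$ is finite and $\C^\times$ is connected, $\phi^t=\phi$. Thus $\phi(\overline v\otimes w)=0$ whenever $v$ and $w$ are homogeneous of different degrees.

Finally, $\phi_2$ gives the form $b$ on $V_{zz^*}^\uno$, and $\phi_3$ gives the form $b\otimes b$ on $V(x,y,z^*)=V_{xy}^z\otimes V_{zz^*}^{\uno}$. Therefore the homogeneous components of $V_{xy}^z$ are orthogonal, and $b(v,Jv)\geq0$. It follows that $b$ is Hermitian, and nondegeneracy gives (i). \end{proof}

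\section{Adjoints and \'etale algebras}\label{adjoints}

Fix forms $b$ as in Theorem \ref{hermitian}. A morphism $f$ between objects with forms has an \emph{adjoint} $f^\dagger$, defined by $\langle f^\dagger v,w\rangle=\langle v,fw\rangle$. The operation $\dagger$ is antilinear and bijective, reverses composition, and commutes with $\otimes$. It takes the unit, associativity and braiding isomorphisms to their inverses. We do not require forms on objects to be Hermitian, and we shall not use that $f^{\dagger\dagger}=f$.

\medbreak We also need a positive counterpart. A \emph{metric} on $X$ is a family of scalar products $(\,\cdot\,|\,\cdot\,)$ on the spaces $\Hom(x,X)$. Metrics on $X$ and $Y$ induce one on $X\otimes Y$, by using $b(\,\cdot\,,J\,\cdot\,)$ in \eqref{tensorform}. We write $f^*$ for the adjoint with respect to metrics. Since $\Z$ is positive, $\|f\|^2=\Tr(f^*f)$ defines a Hilbert space norm. The associativity constraint need not preserve metrics, so we use them only on products of at most two factors.

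A metric on $X$ and an automorphism $G_X$ define the form $\langle v,w\rangle=(v|G_Xw)$. The induced form on $X\otimes Y$ is of the same type, with
$$G_{X\otimes Y}=J(G_X\otimes G_Y).$$
On $\uno$ we take the standard metric and $G_\uno=\id$. If $f$ intertwines the automorphisms $G$ of its source and target, then $f^\dagger=f^*$.

Fix representatives for the finitely many \'etale algebras of $\Z$.

\begin{lemma}\label{G} There are automorphisms $G_L\in\Aut(L)$, one for each \'etale algebra $L$, which are intertwined by $m$, $d$, $\iota$, $\tau$ and by all morphisms $L\to M$ between the underlying objects of \'etale algebras. \end{lemma}

\begin{proof} The triple product $L^{\otimes3}\to L$ is $B_3$-invariant. By (H2), the morphism $mJ(t)^{-1}$ is therefore associative, for each $t$. In the same way $J(t)d$ is coassociative. Let $\Gamma$ be the algebraic group of tuples $(t,(g_L),(g'_L))$, with $t\in\C^\times$ and $g_L,g'_L\in\Aut(L)$, such that
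$$g_L\,m=m\,J(t)(g_L\otimes g_L),\qquad d\,g_L'=J(t)(g_L'\otimes g_L')\,d$$
for all $L$. By Lemma \ref{rigid}, its image in $\C^\times$ contains a neighbourhood of $1$. So the identity component $\Gamma^0$ surjects onto $\C^\times$.

By naturality of $J(t)$, the map $f\mapsto g_Mfg_L'^{-1}$ is an automorphism of the convolution algebra $\Hom(L,M)$. This algebra is commutative and semisimple, so $\Gamma^0$ acts trivially on it. Taking $f=\id$, we get $g_L=g'_L$ on $\Gamma^0$. Then $g_Mf=fg_L$ for all $f$.

Now take $G_L=g_L$, for an element of $\Gamma^0$ with $t=-1$. Restricting the equation for $m$ to $\uno\otimes\uno$ shows that $G_L$ is the identity on the summand $\uno$. This settles the cases of $\iota$ and $\tau$. \end{proof}

\begin{proposition}\label{Q} Every \'etale algebra $L$ has a metric such that, for the form defined by this metric and $G_L$, we have $m^\dagger=d$ and $d^\dagger=m$. \end{proposition}

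\begin{proof} Start with any metric. By Lemma \ref{G}, the operations $\dagger$ and $*$ agree on $m,d,\iota,\tau$. Applying $\dagger$ to the axioms, we find that $M=(L,d^*,\tau^*)$ is an \'etale algebra, with comultiplication $m^*$. The convolution products are
$$f*g=d^*(f\otimes g)d\ \text{ on }\Hom(L,M),\qquad f*g=m(f\otimes g)m^*\ \text{ on }\Hom(M,L).$$
So the positive semidefinite operators in $\Hom(L,M)=\End(L)$ are closed under convolution. They include the unit $\tau^*\tau$, and not its negative. By Lemma \ref{PF}, there is a minimal idempotent $e$ with $\chi_e(f)\geq0$ for all $f\geq0$.

In fact $\chi_e(f)>0$ whenever $0\neq f\geq0$. Indeed, $(f^{1/2}\otimes\id)d\iota\neq0$, because $d\iota$ is a nondegenerate copairing. Thus $f*\id$ is strictly positive on the summand $\uno$, and so it dominates a positive multiple of $\tau^*\tau$. Hence $\chi_e(f)\chi_e(\id)>0$. By Lemma \ref{conv}, the operator $P=e^t$ is positive and invertible.

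Replace the metric by $(\,\cdot\,|P^{-1}\,\cdot\,)$, and denote the new adjoint by $\sharp$. Then
$$m^\sharp=(P\otimes P)m^*P^{-1},\qquad d^\sharp=Pd^*(P^{-1}\otimes P^{-1}).$$
Put $D=\dim L$. Since $P$ is an idempotent of $\Hom(M,L)$, we have $mm^\sharp=\id$. So $\|m^\sharp\|^2=D$ in the new metric. Lemma \ref{conv} gives $\chi_e(P^{-1})=1/c_e$, and then
$$\|d\|^2=\Tr\big((P^{-1}*P^{-1})P\big)=c_eD\,\chi_e(P^{-1})^2=D/c_e.$$
The scalar product of $m^\sharp$ and $d$ is $\Tr(md)=D$. Consequently
$$\|m^\sharp-d\|^2=D+D/c_e-2D\le0.$$
So $m^\sharp=d$ and $d^\sharp=m$. By Lemma \ref{G}, the new metric has the required property. \end{proof}

From now on the \'etale algebras carry the forms of Proposition \ref{Q}.

\begin{corollary}\label{idem} Every idempotent $e$ of a convolution algebra $\Hom(L,M)$ satisfies $e^\dagger=e^t$. \end{corollary}

\begin{proof} We may assume that $e$ is minimal. By Proposition \ref{Q}, $\dagger$ is an antilinear isomorphism of convolution algebras. So $e^\dagger=e_1^t$ for a minimal idempotent $e_1$. By Lemma \ref{G}, $e^\dagger=e^*$, and thus $\Tr(ee_1^t)=\|e\|^2\neq0$. Lemma \ref{conv} forces $e_1=e$. \end{proof}

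\section{Finite quantum permutation algebras}\label{proof}

Let $H$ be a semisimple Hopf algebra, and let $\Lambda\in H$ be the integral with $\epsilon(\Lambda)=1$. Let $\mathcal C$ be the category of finite dimensional right $H$-comodules. Its center $\Z$ is the category of Yetter--Drinfeld modules, with braiding $y\otimes v\mapsto v_0\otimes(y\triangleleft v_1)$. It is a positive modular category \cite{EGNO}. Choose a Hodge grading on it, by Corollary \ref{exists}.

\medbreak Two \'etale algebras of $\Z$ play a special role. The first, $L_0$, is the image of $\uno$ under the right adjoint of the forgetful functor. We have $\mathcal C\simeq\Z_{L_0}$, and the forgetful functor becomes the functor $U$ of Section \ref{etale}; see \cite[Section 3]{DMNO}.

The second, $L_1$, is the algebra $H$ with the regular coaction and the action $h\triangleleft k=\mathcal S(k_1)hk_2$. Its counit $\tau$ is the trace of the regular representation. Therefore
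\begin{equation}\label{lambda}\tau(\Lambda h)=\epsilon(h),\qquad d(\Lambda)=\Lambda\otimes\Lambda,\qquad\Lambda\triangleleft h=\epsilon(h)\Lambda.\end{equation}

\medbreak The adjoint operation passes to $\mathcal C$. Indeed, if $Y,Y'\in\Z$ carry forms, a comodule map $UY\to UY'$ is an $L_0$-linear morphism $L_0\otimes Y\to L_0\otimes Y'$. Its adjoint is $L_0$-colinear by Proposition \ref{Q}, hence $L_0$-linear, since $L_0$ is Frobenius. This operation is compatible with tensor products over $L_0$, because these are expressed through $\otimes$ and the braiding. It also satisfies $(Uf)^\dagger=U(f^\dagger)$.

We call a comodule \emph{framed} if it is given as the image of an idempotent $q=q^\dagger$ of some $UY$, where $Y$ carries a form. Framed comodules are closed under direct sums and tensor products, and comodule maps between them have adjoints. The regular comodule $H=UL_1$ is framed.

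\begin{lemma}\label{fiber} Each framed comodule $E$ carries a nondegenerate sesquilinear form $(\,\cdot\,,\,\cdot\,)$. These forms are compatible with direct sums and tensor products, and $(fv,w)=(v,f^\dagger w)$ for every comodule map $f$. \end{lemma}

\begin{proof} The $H^*$-module $H$ is free with basis $\Lambda$. So for each $v\in E$ there is a unique comodule map $\phi_v:H\to E$ with $\phi_v(\Lambda)=v$. Define
$$(v,w)=\epsilon(\phi_v^\dagger(w)).$$
This form is nondegenerate, because $\psi\mapsto\epsilon\psi$ is a bijection from $\Hom_{\mathcal C}(E,H)$ to $E^*$. The formula for $f^\dagger$ follows from $\phi_{fv}=f\phi_v$, and it implies the compatibility with direct sums.

By \eqref{lambda}, $\phi_{v\otimes v'}=(\phi_v\otimes\phi_{v'})d$. Hence $\phi_{v\otimes v'}^\dagger=m(\phi_v^\dagger\otimes\phi_{v'}^\dagger)$. Since $\epsilon$ is multiplicative, we get $(v\otimes v',w\otimes w')=(v,w)(v',w')$. \end{proof}

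The next lemma is the source of positivity.

\begin{lemma}\label{standard} Let $A=\C^N$, with minimal idempotents $p_1,\dots,p_N$, be an $H$-comodule algebra defined by a magic matrix. Suppose that its coinvariants are the scalars. Then $A$ has a framing for which $(p_i,p_j)=\delta_{ij}$. \end{lemma}

\begin{proof} The element $\sum_ip_i\otimes p_i$ is coinvariant, so $A$ is a connected separable algebra in $\mathcal C$. Let $M$ be its full center; see \cite{davydov} and \cite[Section 4.2]{DMNO}. This is an \'etale algebra in $\Z$, with an algebra map $\pi:UM\to A$, having the following universal property. For $Y\in\Z$, the map $f\mapsto\pi\circ Uf$ is a bijection from $\Hom_\Z(Y,M)$ onto the set of comodule maps $\zeta:UY\to A$ such that
\begin{equation}\label{central}\zeta(y)\,a'=a'_0\,\zeta(y\triangleleft a'_1),\qquad y\in Y,\ a'\in A.\end{equation}

Take $Y=L_1$ and $\zeta=\phi_a$, where $a\in A$. Both sides of \eqref{central} define comodule maps on $H\otimes A$, and this comodule is generated by $\Lambda\otimes A$. For $y=\Lambda$ the identity reads $aa'=a'a$, by \eqref{lambda}, so it holds. Thus $\phi_a=\pi\circ Uf_a$ for a unique $f_a:L_1\to M$. From $d(\Lambda)=\Lambda\otimes\Lambda$ and uniqueness we get $f_a*f_{a'}=f_{aa'}$.

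In particular $\pi$ is surjective. As $UM$ is separable, $\pi$ identifies $A$ with a direct factor of $UM$. This factor is the image of $\ell_e$, for an idempotent $e\in\Hom(L_0,M)$. By Corollary \ref{idem} and the Frobenius identities,
$$\tilde e^{\,\dagger}=m(\id\otimes e^t)=U(\tau m)\circ(\tilde e\otimes\id_{UM}).$$
It follows that $\ell_e^\dagger=(\tilde e^{\,\dagger}\otimes\id)\circ Ud=\ell_e$. So $A$ is framed.

Let now $a=p_i$. Then $f_a$ is idempotent, so $f_a^\dagger=f_a^t$ by Corollary \ref{idem}. We have $\phi_a=\ell_e\circ Uf_a$, and therefore $\phi_a^\dagger=U(f_a^t)\circ\ell_e$. For $a'\in A$ we obtain, using \eqref{lambda},
$$(a,a')=\epsilon(f_a^t(a'))=\tau\big(\Lambda f_a^t(a')\big)=\tau\big(f_a(\Lambda)a'\big)=\tau(aa').$$
Finally, the Frobenius structure of $M$ restricts to one on the direct factor $\C^N$, with $md=\id$. This forces $\tau(p_i)=1$, and so $(p_i,p_j)=\delta_{ij}$. \end{proof}

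We can now prove the main result.

\begin{proof}[Proof of Theorem \ref{main}] Let $H=\A_s(n)/\mathcal I$ be finite dimensional, and let $E=\C^n$ be the associated comodule algebra. The minimal coinvariant idempotents split $E$ into comodule algebras as in Lemma \ref{standard}. So $E$ has a framing whose form is the standard scalar product.

By Lemma \ref{fiber}, the algebra $\End_{\mathcal C}(E^{\otimes k})$ is closed under conjugate transposition of matrices. The same then holds for its commutant. By cosemisimplicity, this commutant is the image $\mathcal E_k$ of $H^*$ in $\End(E^{\otimes k})$.

Write $u_{\mathbf{ij}}=u_{i_1j_1}\cdots u_{i_kj_k}$. Since the rows add up to $1$, any element of $\A_s(n)$ can be written as $a=\sum c_{\mathbf{ij}}u_{\mathbf{ij}}$, with a single length $k$. It belongs to $\mathcal I$ if and only if $\sum c_{\mathbf{ij}}X_{\mathbf{ij}}=0$ for all $X\in\mathcal E_k$. In that case $\sum\overline{c_{\mathbf{ij}}}\,u_{\mathbf{ji}}\in\mathcal I$ as well. By \eqref{structure} we have $\mathcal S(u_{\mathbf{ji}})=u_{\mathbf{ij}}^*$, so applying the antipode gives $a^*\in\mathcal I$.

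Thus $H$ is a finite dimensional Hopf $*$-algebra generated by the entries of a unitary corepresentation. It is therefore a Kac algebra \cite{wor}. \end{proof}

\begin{remark}\label{missing} Lemma \ref{fiber} holds for every semisimple Hopf algebra. To answer Question \ref{q1} in general, it would suffice to show that its forms can be taken positive definite. Our proof of this uses the commutativity of $A$, and we do not know how to do without it. \end{remark}

The same construction gives a criterion valid in general. It does not depend on Theorem \ref{godfard}.

\begin{theorem}\label{criterion} A semisimple Hopf algebra $H$ admits the structure of a Kac algebra if and only if the braid groups act with bounded image on the tensor powers of every finite dimensional Yetter--Drinfeld module over $H$. \end{theorem}

\begin{proof} If $H$ is a Kac algebra, then so is its Drinfeld double, and the $R$-matrix is unitary. This gives one implication.

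For the converse use the zero grading of Example \ref{zero}. Then $J=\id$, and we can take $G_L=\id$ in Lemma \ref{G}. Using only positive definite forms on objects, we get $\Tr(f^\dagger f)>0$ for every nonzero map $f$ of framed comodules. Now $\epsilon(g(\Lambda))=\Tr(g)/\dim H$ for every comodule endomorphism $g$ of $H$. So
$$(v,v)=\Tr(\phi_v^\dagger\phi_v)/\dim H>0,\qquad v\neq0.$$
Hence the framed comodules form a tensor category of Hilbert spaces, closed under adjoints and containing $H$. By Tannaka--Krein duality \cite{wor}, $H$ is a Kac algebra. \end{proof}

\section{Galois conjugates and braid groups}\label{consequences}

Let $H=\A_s(n)/\mathcal I$ be a finite quantum permutation algebra, with Haar integral $\int$. The Hopf algebra $\A_s(n)$ is defined over $\mathbb Q$. So each $\sigma\in\Aut(\C)$ gives another finite quantum permutation algebra $H^{(\sigma)}=\A_s(n)/\sigma(\mathcal I)$, to which Theorem \ref{main} applies.

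\begin{corollary}\label{CM} The group $\Aut(\C)$ permutes the finite quantum subgroups of the compact quantum group $\mathbb S_n^+$. The numbers $\int u_{i_1j_1}\cdots u_{i_kj_k}$ generate a totally real or CM number field $F$, and $\mathcal I$ is defined over $F$. \end{corollary}

\begin{proof} The first assertion has just been explained. If $w$ is a monomial in the $u_{ij}$, so is $w^*$. The Haar integral of $H^{(\sigma)}$ takes the value $\sigma(\int w)$ on $w$, and it is a state. Hence
$$\overline{\sigma({\textstyle\int}w)}=\sigma({\textstyle\int}w^*)=\sigma\big(\,\overline{{\textstyle\int}w}\,\big).$$
So $F$ is stable under complex conjugation, and on $F$ every $\sigma$ commutes with complex conjugation. In particular the real elements of $F$ have only real conjugates, and are therefore algebraic.

The ideal $\mathcal I$ is the kernel of the bilinear form $\int ab$, so it is defined over $F$. Choose monomials $w_\alpha$, including $1$, which form a basis of $H$. Then $F$ is generated by the finitely many numbers $\int w_\alpha w_\beta$ and $\int w_\alpha u_{ij}w_\beta$. Thus $F$ is a number field, totally real or CM. \end{proof}

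\begin{example} The eigenvalues of $u_{ij}u_{kl}u_{ij}$ in $H$ are the squared cosines of the angles between two of the generating projections. They are algebraic numbers whose conjugates all lie in $[0,1]$, since the conjugates are eigenvalues of the same element in the Kac algebras $H^{(\sigma)}$. \end{example}

Naidu and Rowell \cite{NR} conjecture that the braid group representations of a semisimple Hopf algebra have finite image. For finite quantum permutation algebras, we get the archimedean part of this statement.

\begin{corollary} Let $X$ be a finite dimensional Yetter--Drinfeld module over a finite quantum permutation algebra. All Galois conjugates of the representation of $B_k$ on $X^{\otimes k}$ are unitarizable. Its image is finite if and only if all its traces are algebraic integers. \end{corollary}

\begin{proof} The first claim follows from Theorems \ref{main} and \ref{criterion}, applied to each $H^{(\sigma)}$. The representation is defined over a number field, by Corollary \ref{CM}. If its traces are algebraic integers, there are finitely many of them, as all their conjugates are bounded. A completely reducible linear group with finitely many traces is finite. The converse is clear. \end{proof}

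By \cite{BBN}, duals and twisting deformations can lead out of the class of quantum permutation algebras. However, the condition in Theorem \ref{criterion} depends only on the Drinfeld center, and it is unchanged by reversing the braiding. So we get:

\begin{corollary} Let $K$ be a semisimple Hopf algebra whose category of comodules is Morita equivalent to that of a finite quantum permutation algebra $H$. Then $K$ and all its Galois conjugates are Kac algebras. This applies in particular to $H^*$ and to all twisting deformations of $H$. \end{corollary}

Finally, the quantum permutation envelope $K_{qp}$ of \cite{BBN} is a Kac algebra, for every semisimple Hopf algebra $K$. Hence a counterexample to Question \ref{q1} cannot be generated by the matrix coefficients of its commutative coideal subalgebras.

\begin{thebibliography}{99}

\bibitem{andrus} N. Andruskiewitsch, \emph{About finite dimensional Hopf algebras}, Contemp. Math. \textbf{294} (2002), 1--57.

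\bibitem{AGP} T. A. Azzouz, M. Ghosh and S. Palcoux, \emph{Local Ocneanu rigidity for separable algebra objects}, arXiv:2609.10440.

\bibitem{BK} B. Bakalov and A. Kirillov, Jr., \emph{Lectures on tensor categories and modular functors}, Amer. Math. Soc., 2001.

\bibitem{BBN} T. Banica, J. Bichon and S. Natale, \emph{Finite quantum groups and quantum permutation groups}, Adv. Math. \textbf{229} (2012), 3320--3338.

\bibitem{bichon} J. Bichon, \emph{Algebraic quantum permutation groups}, Asian-Eur. J. Math. \textbf{1} (2008), 1--13.

\bibitem{BHMV} C. Blanchet, N. Habegger, G. Masbaum and P. Vogel, \emph{Topological quantum field theories derived from the Kauffman bracket}, Topology \textbf{34} (1995), 883--927.

\bibitem{CGGH} S. Carpi, T. Gaudio, L. Giorgetti and R. Hillier, \emph{Haploid algebras in $C^*$-tensor categories and the Schellekens list}, Comm. Math. Phys. \textbf{402} (2023), 169--212.

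\bibitem{davydov} A. Davydov, \emph{Centre of an algebra}, Adv. Math. \textbf{225} (2010), 319--348.

\bibitem{DMNO} A. Davydov, M. M\"uger, D. Nikshych and V. Ostrik, \emph{The Witt group of non-degenerate braided fusion categories}, J. Reine Angew. Math. \textbf{677} (2013), 135--177.

\bibitem{deligne} P. Deligne, \emph{Un th\'eor\`eme de finitude pour la monodromie}, in: Discrete groups in geometry and analysis, Progr. Math. \textbf{67} (1987), 1--19.

\bibitem{EGNO} P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik, \emph{Tensor categories}, Amer. Math. Soc., 2015.

\bibitem{GHR} C. Galindo, S.-M. Hong and E. Rowell, \emph{Generalized and quasi-localizations of braid group representations}, Int. Math. Res. Not. (2013), 693--731.

\bibitem{GYZ} L. Giorgetti, W. Yuan and X. Zhao, \emph{Separable algebras in multitensor $C^*$-categories are unitarizable}, AIMS Math. \textbf{9} (2024).

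\bibitem{Go1} P. Godfard, \emph{Hodge structures on conformal blocks}, arXiv:2406.07459.

\bibitem{Go2} P. Godfard, \emph{Semisimplicity of conformal blocks}, preprint, 2025.

\bibitem{kac} G. I. Kac, \emph{Extensions of groups to ring groups}, Math. USSR Sbornik \textbf{5} (1968), 451--474.

\bibitem{KO} A. Kirillov, Jr. and V. Ostrik, \emph{On a $q$-analogue of the McKay correspondence and the ADE classification of $\widehat{\mathfrak{sl}}_2$ conformal field theories}, Adv. Math. \textbf{171} (2002), 183--227.

\bibitem{LR} R. Larson and D. Radford, \emph{Finite dimensional cosemisimple Hopf algebras in characteristic $0$ are semisimple}, J. Algebra \textbf{117} (1988), 267--289.

\bibitem{NR} D. Naidu and E. Rowell, \emph{A finiteness property for braided fusion categories}, Algebr. Represent. Theory \textbf{14} (2011), 837--855.

\bibitem{schmid} W. Schmid, \emph{Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. \textbf{22} (1973), 211--319.

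\bibitem{wang} S. Wang, \emph{Quantum symmetry groups of finite spaces}, Comm. Math. Phys. \textbf{195} (1998), 195--211.

\bibitem{wor} S. L. Woronowicz, \emph{Tannaka--Krein duality for compact matrix pseudogroups. Twisted $SU(N)$ groups}, Invent. Math. \textbf{93} (1988), 35--76.

\end{thebibliography}

\end{document}
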